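\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hard}{\mathrm{HARD}}
\newcommand{\soft}{\mathrm{SOFT}}
\newcommand{\rot}{\mathrm{ROT}}
\newcommand{\set}{\mathrm{SET}}
\newcommand{\clear}{\mathrm{CLEAR}}

\begin{document}

\title{The hardness of tiling with three rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that tiling a simply connected region by translates of three fixed rectangles is NP-complete. The rectangles can be the bars $3\times1$, $1\times2$ and $1\times9$, and the region can be column-convex. This determines the least number of rectangles for which the problem is hard, since R\'emila gave a polynomial algorithm for any two rectangles. Pak and Yang had proved hardness with at most $10^6$ rectangles, and the best bound so far was $111$. When rotations are allowed, we show that two rectangles suffice, which is also optimal. For Wang tiles, we lower the bound from $23$ to $8$. The reduction has analogues of the no-paths and buffers that Naves introduced for routing two pairs of terminals on one face.
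\end{abstract}

\section{Introduction}

In the tileability problem, a finite set of tiles is fixed, and one asks whether a given region of the square grid can be partitioned into translates of these tiles. If the region may have holes, very small sets are already hard. Beauquier, Nivat, R\'emila and Robson~\cite{BNRR} proved NP-completeness for one horizontal and one vertical bar of lengths at least two, unless both are dominoes. Moore and Robson~\cite{MR} proved it for the right tromino.

Regions without holes behave differently, because the tiling groups of Conway and Lagarias~\cite{CL} and the height functions of Thurston~\cite{Thurston} apply to them. With these tools, Kenyon and Kenyon~\cite{KK} decided in linear time whether a simply connected region can be tiled by a horizontal and a vertical bar. R\'emila~\cite{Remila} then gave a quadratic algorithm for any two fixed rectangles. In 2013, Pak and Yang~\cite{PY} showed that this cannot extend to all sets of rectangles: the problem is NP-complete for some set of at most $10^6$ of them. This number was lowered to $117$ by J.~Yang~\cite{Yang}, and to $111$ by C.~Yang and Zhang~\cite{YZ}. These proofs first construct a hard set of Wang tiles, and then simulate it by rectangles. For the related problem of packing $2\times2$ squares, hardness in polygons without holes was obtained by Abrahamsen and Stade~\cite{AS}.

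The least number of rectangles for which tiling simply connected regions is hard was therefore only known to lie between $3$ and $111$. We show that it is $3$. In fact, almost any tall rectangle added to two bars makes the problem hard. Take a horizontal bar of length $h\ge3$, a vertical bar of length $v\ge2$, and a rectangle of width $a$ and height $b\ge4v$. If $h$ divides $a$ or $v$ divides $b$, the rectangle can be cut into bars, and the algorithm of~\cite{KK} applies. In all other cases we prove that the problem is NP-complete (Theorem~\ref{th:main}).

The method has a parallel in a routing problem with a similar history. After Schw\"arzler's work~\cite{Schwarzler}, Naves~\cite{Naves} proved that finding edge-disjoint paths in a planar graph is NP-complete even with two classes of demands and all terminals on the outer face. His instances are almost tight, so the capacity left over by a solution forms only a few paths, which he calls \emph{no-paths}. He uses two kinds of gadgets. One behaves in the same way whether or not a no-path is present, and the other gains a possibility from it. A clause is satisfied when a no-path meets a gadget of the second kind, and \emph{buffers} keep the no-paths from acting where they should not. We borrow these terms and check clauses in a similar way, with horizontal bars in the role of the paths and vertical bars in the role of the no-paths. The group in which we do the bookkeeping is a variant of the one used in~\cite{KK}. The hardness proof is self-contained and starts from {\sc 3-Sat}.

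We also obtain two variants. If tiles may be rotated, the problem is NP-complete for the straight tromino together with one square, whereas it is polynomial for any single rectangle. For Wang tiles, the smallest known hard set had $23$ tiles~\cite{YZ}, and we give one with $8$.

\section{Definitions}\label{sec:def}

The \emph{cell} $(x,y)$, for $x,y\in\Z$, is the square $[x,x+1]\times[y,y+1]$. It lies in \emph{column} $x$ and \emph{row} $y$. Two cells are adjacent if they share a side. A \emph{region} is a finite connected set of cells. It is \emph{simply connected} if the set of all other cells is connected too. It is \emph{column-convex} if its cells in each column are consecutive, and it is then simply connected. A $p\times q$ rectangle has width $p$ and height $q$. A \emph{tiling} of a region is a partition into translates of the given tiles. The input of the tileability problem is the list of the cells of the region, so the problem is in NP.

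We fix integers $h,v,a,b$ such that
\begin{equation}\label{eq:hyp}
h\ge3,\qquad v\ge2,\qquad a\ge1,\qquad b\ge4v,\qquad h\nmid a,\qquad v\nmid b .
\end{equation}
The tiles are the rectangles $H=h\times1$, $V=1\times v$ and $S=a\times b$. Let $e\in\{1,\dots,h-1\}$ be the remainder of $a$ modulo $h$, and $r\in\{1,\dots,v-1\}$ the remainder of $b$ modulo $v$. The reader may keep in mind the case $(h,v,a,b)=(3,2,1,9)$, where $e=r=1$.

We use $h$ \emph{letters} $g_0,\dots,g_{h-1}$, with indices taken modulo $h$. A \emph{word} is a finite sequence of letters, without inverses. When a word is written along a column, its left end is at the top. A word is \emph{reduced} if it does not contain $v$ equal consecutive letters. A \emph{syllable} is a word $g_c^j$ with $1\le j\le v$. Words represent elements of the group
\[
\Gamma=\langle\, g_0,\dots,g_{h-1}\mid g_0^v=g_1^v=\dots=g_{h-1}^v\,\rangle .
\]
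The element $z=g_0^v$ is a power of every generator, so it is central. The \emph{length} is the homomorphism $\ell:\Gamma\to\Z$ that maps every letter to $1$. Finally, we set
\[
P_0=g_0^r,\qquad P_1=g_e^r,\qquad Q=g_e^{v-r},
\]
and we fix a letter $f$ different from $g_0$ and $g_e$. This is possible because $h\ge3$.

\section{Outline of the proof}\label{sec:outline}

This section is informal. Consider a long horizontal strip tiled by $H$ and $V$. As long as a row only contains copies of $H$, the abscissas of their ends stay the same modulo $h$. This residue is the letter carried by the row, and a vertical cut of the strip reads a word. A copy of $V$ can only be placed on $v$ consecutive rows with the same letter, and it changes $g_c^v$ into $g_{c+1}^v$. Hence all cuts read the same element of $\Gamma$.

If the word is reduced, no $V$ can be placed: the cut is tight, and every row keeps its letter. If there are $v$ more rows than the reduced word needs, the spare rows can travel up and down through the word without altering it (Figure~\ref{fig:nopath}). We call their trace a \emph{no-path}, and the number of no-paths is the \emph{slack}. A no-path can reach both sides of the strip, so it carries one bit across all the rows.

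\begin{figure}[htb]
\centering
\begin{tikzpicture}[x=0.55cm,y=0.55cm]
\foreach \x/\y in {2/2,1/1,2/0,5/4,4/1,5/0,8/4,7/3,8/0,11/4,10/3,11/2}
  \draw (\x,\y) rectangle ++(3,1);
\foreach \x/\y in {0/3,1/3,2/3,3/3,4/3,5/2,6/2,7/1,8/1,9/1,10/1,11/0}
  \draw[fill=black!25] (\x,\y) rectangle ++(1,2);
\foreach \y/\c in {4/0,3/0,2/2,1/1,0/2} \node at (-1,\y+0.5) {$g_{\c}$};
\foreach \y/\c in {4/2,3/1,2/2,1/0,0/0} \node at (15,\y+0.5) {$g_{\c}$};
\end{tikzpicture}
\caption{A no-path crossing the reduced word $g_2g_1g_2$, for $h=3$ and $v=2$.}
\label{fig:nopath}
\end{figure}

A step in the upper or lower boundary starts or ends some rows, and so adds or removes a syllable at one end of the word. A region can thus be read as a program acting on the two ends of a word. Removing a syllable that is not there is possible, but it uses up a no-path. The region can be tiled by bars exactly when the slack never becomes negative. Our programs never have more than three no-paths. The tile $S$ needs at least four, so \emph{it cannot be placed inside the strip} (Lemma~\ref{lem:cuts}). It is only used in appendages of the boundary, where it lets the tiling choose between the syllables $P_0$ and $P_1$ (Lemma~\ref{lem:switch}).

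The word stores an assignment, with one syllable $P_0$ or $P_1$ for each variable. Consecutive variables are separated by the letter $f$, which serves as a buffer. There are two gadgets, $\soft$ and $\hard$, which compare the two ends of the word with prescribed values (Lemma~\ref{lem:test}). Both accept when one of the two ends matches. If neither does, $\soft$ still accepts when a no-path is available. The gadget $\hard$ also reads the buffers, which doubles the cost of a mismatch, so \emph{a single no-path has no effect on it}.

In~\cite{Naves} the gadgets are placed inside the graph, where rows and columns meet. The inside of a region has no features, so we have to bring the variables to the boundary instead. With $\hard$ we move the top variable to the bottom, and thus rotate the word, whether a no-path is present or not (Lemma~\ref{lem:rot}). Each clause is checked during two full rotations. When its first literal is at the top, a no-path may be created if this literal is true. The other two literals are arranged to be on consecutive variables. When they are at the two ends, $\soft$ requires that one of them is true or that the no-path exists. The no-path is then destroyed.

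\section{Preliminaries}

\subsection{Reducing words}

\begin{lemma}\label{lem:normal}
Every $\gamma\in\Gamma$ can be written in a unique way as $z^{s}w$, with $s\in\Z$ and $w$ a reduced word. We call $\sigma(\gamma)=s$ the \emph{slack} of $\gamma$. It has the following properties.
\begin{itemize}
\item[$(i)$] $\gamma$ is represented by a word if and only if $\sigma(\gamma)\ge0$.
\item[$(ii)$] Multiplying by a word, on either side, does not decrease the slack. Multiplying by the inverse of a word does not increase it.
\item[$(iii)$] A word with $4v$ equal consecutive letters has slack at least $4$.
\end{itemize}
\end{lemma}

\begin{proof}
For existence, replace each $g_c^{-1}$ by $z^{-1}g_c^{v-1}$, and extract factors $g_c^v=z$ as long as possible. The quotient $\Gamma/\langle z\rangle$ is a free product of $h$ cyclic groups of order $v$, in which distinct reduced words are distinct elements. So $\gamma$ determines $w$, and then $\ell(\gamma)=vs+\ell(w)$ determines $s$.

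Reducing a word only extracts nonnegative powers of $z$. Conversely, $g_0^{vs}w$ is a word when $s\ge0$. This gives $(i)$. If $u$ is a word, then $\sigma(uz^sw)=s+\sigma(uw)\ge s$, and similarly on the right, which gives $(ii)$. A word as in $(iii)$ equals $z^4$ times a word.
\end{proof}

A \emph{move} on a word replaces a factor $g_c^v$ by $g_d^v$, for some $c$ and $d$.

\begin{lemma}\label{lem:moves}
Two words of length $n$ that represent the same element are connected by at most $n^2$ moves.
\end{lemma}

\begin{proof}
One move turns $g_dg_c^v$ into $g_d^vg_d$, and so shifts a factor of $v$ equal letters one position to the left. Hence at most $n$ moves bring such a factor to the left end and turn it into $g_0^v$. We repeat this on the rest of the word. After at most $n/v\le n/2$ rounds we reach the word $g_0^{vs}w$ given by Lemma~\ref{lem:normal}. Moves are reversible, so the two words are connected through this one.
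\end{proof}

\subsection{Programs and regions}

An \emph{instruction} either \emph{adds} or \emph{removes} a syllable, either at the \emph{top} or at the \emph{bottom}. In a \emph{free} instruction the syllable is written $P_*$, and stands for either $P_0$ or $P_1$. A \emph{program} $\Pi$ is a sequence of $T\ge2$ instructions. A \emph{choice} $\chi$ replaces each $P_*$, independently of the others, by $P_0$ or $P_1$.

A choice defines \emph{states} $\gamma_0,\dots,\gamma_T\in\Gamma$, where $\gamma_0$ is the identity. If the syllable of instruction $t$ is $u$, then $\gamma_t$ is
\[
u\gamma_{t-1}\ \text{ or }\ u^{-1}\gamma_{t-1}\quad\text{(add or remove at the top)},\qquad
\gamma_{t-1}u\ \text{ or }\ \gamma_{t-1}u^{-1}\quad\text{(at the bottom)}.
\]
The choice is \emph{valid up to $t$} if $\gamma_0,\dots,\gamma_t$ have nonnegative slack, and \emph{valid} if it is valid up to $T$. The lengths $\ell_t=\ell(\gamma_t)$ do not depend on the choice. The program is
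\begin{itemize}
\item \emph{closed} if $\ell_t>0$ for $0<t<T$, and $\ell_T=0$;
\item \emph{almost tight} if $\sigma(\gamma_t)\le3$ for every $t$ and every choice that is valid up to $t$.
\end{itemize}

Let $\Pi$ be closed. We define intervals $I_t$ of $\ell_t$ consecutive rows. Let $I_0=\emptyset$ and $I_1=\{1,\dots,\ell_1\}$. For $t\ge2$, obtain $I_t$ from $I_{t-1}$ by adding or removing rows at its top or bottom, as prescribed by instruction $t$. Let $J_t$ be the set of rows that belong to exactly one of $I_{t-1}$ and $I_t$. Set
\[
L=\max_t\ell_t,\qquad D=h(L^2+a).
\]
Given a choice $\chi$, let $c_t\in\{0,\dots,h-1\}$ be the index of the letter in the syllable of instruction $t$, and let $x_t=tD+c_t$. We define the column-convex region
\[
R_\chi=\bigcup_{t=1}^{T-1}\ \{x_t,\dots,x_{t+1}-1\}\times I_t .
\]
Thus the rows of $J_t$ start or end at abscissa $x_t$.

\begin{lemma}\label{lem:cuts}
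Let $\chi$ be a choice for a closed and almost tight program.
\begin{itemize}
\item[$(i)$] If $\chi$ is valid, then $R_\chi$ can be tiled by $H$ and $V$.
\item[$(ii)$] If $R_\chi$ can be tiled by $H$, $V$ and $S$, then $\chi$ is valid.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ All states are represented by words. For each $t$, we can therefore take words $B_t$ and $A_t$ representing $\gamma_{t-1}$ and $\gamma_t$, such that the longer is the shorter with the syllable of instruction $t$ attached at the prescribed end.

Let $W$ be a word written along the rows of $I_t$, and let $m$ be a multiple of $h$. The \emph{front} $F(m,W)$ marks the abscissa $m+c$ in each row that carries the letter $g_c$, where $0\le c<h$. Suppose that $W'$ is equal to $W$ or differs from it by a move. Then the cells between $F(m,W)$ and $F(m+h,W')$ can be tiled. Indeed, each row not involved in the move takes one $H$. If the move replaces $g_c^v$ by $g_d^v$, its rows form an $(h+d-c)\times v$ rectangle, which we fill with copies of $V$.

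For $1\le t<T$, the words $A_t$ and $B_{t+1}$ both represent $\gamma_t$, and $D/h\ge L^2$. By Lemma~\ref{lem:moves}, the cells between $F(tD,A_t)$ and $F((t+1)D,B_{t+1})$ can be tiled. These sets of cells partition $R_\chi$, because $F(tD,B_t)$ and $F(tD,A_t)$ agree on $I_{t-1}\cap I_t$, and the rows of $J_t$ are marked at $x_t$.

$(ii)$ Fix a tiling. With each column $x$ of $R_\chi$ we associate two words $W_x^-$ and $W_x^+$. If a cell of this column is covered by a tile with left side at abscissa $p$ and right side at abscissa $q$, it carries the letter $g_p$ in $W_x^-$ and the letter $g_q$ in $W_x^+$.

Suppose that no $S$ meets column $x$. An $H$ contributes the same letter to both words, and a $V$ contributes $g_x^v$ to the first and $g_{x+1}^v$ to the second. So $W_x^-$ and $W_x^+$ represent the same element. Now compare $W_x^+$ with $W_{x+1}^-$. A row present in both columns carries the same letter in both words. Indeed, either its two cells lie in the same $H$, or one tile ends and another starts at abscissa $x+1$. If $x+1=x_t$, the rows of $J_t$ are present in only one of the two columns. Their tiles start or end at $x_t$, so they carry $g_{c_t}$. Hence $W_{x+1}^-$ is obtained from $W_x^+$ by executing instruction $t$ if $x+1=x_t$, and is equal to $W_x^+$ if $x+1$ is none of the $x_t$.

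The word $W_{x_1}^-$ represents $\gamma_1$. By induction, if $x_t\le x<x_{t+1}$ and no $S$ meets a column to the left of $x$, then $W_x^-$ represents $\gamma_t$ and $\chi$ is valid up to $t$. If the tiling uses $S$, apply this to the first column $x$ that meets a copy of $S$. The word $W_x^-$ contains $b\ge4v$ equal consecutive letters, so $\sigma(\gamma_t)\ge4$. This is impossible in an almost tight program. Thus $S$ is not used, and $\chi$ is valid up to $T-1$. Finally, $W_{x_T-1}^+$ represents $\gamma_{T-1}$ and is the syllable removed by instruction $T$, so $\gamma_T$ is the identity.
\end{proof}

\subsection{Allowing choices}\label{sec:switch}

We now build one region for all the choices of a closed program $\Pi$. Let $R^+$ be the region $R_\chi$ for the choice that takes $P_0$ in the free additions and $P_1$ in the free removals. For a free instruction $t$, let $K_t$ be the $e\times r$ rectangle $\{tD,\dots,tD+e-1\}\times J_t$. Changing the choice at $t$ deletes $K_t$ from $R^+$. So the regions $R_\chi$ are exactly those obtained from $R^+$ by deleting an arbitrary subfamily of the $K_t$.

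To each $K_t$ we attach a \emph{switch} $Z_t$ (Figure~\ref{fig:switch}). We describe it for an instruction at the top. At the bottom we use the mirror image in a horizontal line.
\begin{itemize}
\item If $a<h$, so that $e=a$, then $Z_t$ is an $a\times(b-r)$ rectangle standing on $K_t$, called the \emph{tower}.
\item If $a>h$, then $Z_t$ consists of an $e\times(v-r)$ \emph{neck} standing on $K_t$, and of an $a\times b$ \emph{room} standing on the neck. Their left sides are aligned with that of $K_t$.
\end{itemize}
Let $R(\Pi)$ be the union of $R^+$ and all the switches. Since $D\ge h+a+2$, the columns from $tD-1$ to $tD+a$ meet no other switch, and contain no cell of $R^+$ higher than the top row of $K_t$.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[x=0.5cm,y=0.5cm]
\fill[black!10] (-2,-1.6) rectangle (5,0);
\fill[black!10] (0,0) rectangle (5,1);
\draw (-2,0)--(0,0); \draw (0,1)--(5,1);
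\draw[fill=black!30] (0,0) rectangle (1.6,1); \node at (0.8,0.5) {$K_t$};
\draw (0,1) rectangle (1.6,6); \node[rotate=90] at (0.8,3.5) {tower};
\node at (3.5,-0.7) {$R^+$};
\begin{scope}[shift={(12,0)}]
\fill[black!10] (-2,-1.6) rectangle (7,0);
\fill[black!10] (0,0) rectangle (7,1);
\draw (-2,0)--(0,0); \draw (0,1)--(7,1);
\draw[fill=black!30] (0,0) rectangle (1.6,1); \node at (0.8,0.5) {$K_t$};
\draw (0,1) rectangle (1.6,2); \node at (0.8,1.5) {\small neck};
\draw (0,2) rectangle (5,6); \node at (2.5,4) {room};
\node at (5,-0.7) {$R^+$};
\end{scope}
\end{tikzpicture}
\caption{The switch of a free addition at the top, for $a<h$ (left) and $a>h$ (right). Not to scale.}
\label{fig:switch}
\end{figure}

\begin{lemma}\label{lem:switch}
The region $R(\Pi)$ is simply connected, is column-convex if $a<h$, and can be constructed in time polynomial in $T$. It can be tiled by $H$, $V$ and $S$ if and only if some $R_\chi$ can.
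\end{lemma}

\begin{proof}
The size is polynomial because $L\le vT$. Towers preserve column-convexity. With rooms, a cell outside $R(\Pi)$ is joined vertically to infinity in the complement, unless it lies between the room of some $Z_t$ and $R^+$. In that case it can move to a row of the neck, then right to column $tD+a$, and then vertically to infinity. So $R(\Pi)$ is simply connected.

We check that both $Z_t$ and $Z_t\cup K_t$ can be tiled. A tower is tiled by copies of $V$, and a tower together with $K_t$ is a copy of $S$. Now let $a>h$. To tile $Z_t\cup K_t$, put $S$ in the room, and cover the neck and $K_t$ with $e$ copies of $V$. To tile $Z_t$, cover the neck and the lower left $e\times r$ corner of the room with $e$ copies of $V$. Then fill the upper $b-r$ rows of the room with $V$, and the remaining $(a-e)\times r$ rectangle with $H$. It follows that a tiling of any $R_\chi$ extends to $R(\Pi)$.

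Conversely, take a tiling of $R(\Pi)$. It suffices to modify it, within the columns of each switch, so that $Z_t$ or $Z_t\cup K_t$ is a union of tiles. Discarding these tiles then leaves a tiling of some $R_\chi$.

Suppose first that $a<h$. The tower is too narrow for $H$. If no $S$ meets it, each of its columns is covered from the top by copies of $V$. As $v$ divides $b-r$, the tower is then a union of tiles. Otherwise, a copy of $S$ meets the tower. It occupies all its $a$ columns, and extends below it because $b>b-r$. The part of the tower above this copy is tiled by $V$. So this copy covers a multiple of $v$ rows of the tower, and $q$ rows below the tower, where $q>0$ and $q\equiv r\pmod v$. These $q$ rows consist of $K_t$ and an $a\times(q-r)$ rectangle. We retile this rectangle with $V$, and $Z_t\cup K_t$ with one $S$.

Suppose now that $a>h$. The neck is too narrow for $H$ and $S$. If a copy of $S$ meets the room, it must then be equal to the room. In that case each column of the neck forms one $V$ with the column of $K_t$ below it, and $Z_t\cup K_t$ is a union of tiles.

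It remains to consider a room covered by bars, for which we use a colouring by roots of unity as in~\cite{deBruijn}. Number the rows and columns of the room from $0$, starting at its lower left corner. For $0\le i<e$, the top cell of column $i$ of the neck lies in a $V$. Let $j_i\in\{0,\dots,v-1\}$ be the number of cells of this $V$ in the room. All other tiles that meet the room are contained in it. Let $\zeta$ be a primitive $v$-th root of unity, and let $\omega\ne1$ be any $h$-th root of unity. Give the weight $\omega^i\zeta^j$ to the cell $(i,j)$ of the room. A bar contained in the room has total weight $0$. Computing the weight of the room in two ways, we get
\[
\sum_{i=0}^{e-1}\omega^i\,\frac{1-\zeta^{j_i}}{1-\zeta}=\sum_{i=0}^{e-1}\omega^i\,\frac{1-\zeta^{r}}{1-\zeta}.
\]
The difference of the two sides is a polynomial in $\omega$ of degree at most $e-1\le h-2$, and it has $h-1$ roots. So it is zero, and $j_i=r$ for all $i$. These $e$ bars therefore end exactly at the bottom of the neck, and $Z_t$ is a union of tiles.
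\end{proof}

\section{Implementing $\soft$ and $\hard$}

From now on we only deal with programs. To add or remove a product of syllables means to do so one syllable at a time, in the order that multiplies the state by this product or by its inverse. A sequence of instructions \emph{succeeds}, from a given state and with given choices, if the slack stays nonnegative. We will often use the identity
\begin{equation}\label{eq:inv}
(g_c^j)^{-1}=z^{-1}g_c^{v-j}\qquad(1\le j<v).
\end{equation}

An \emph{item} is one of the words $P_0$, $P_1$ and $P_0QP_0$. For items $U_1,\dots,U_m$, we write
\[
\langle U_1,\dots,U_m\rangle=U_1\,f\,U_2\,f\cdots f\,U_m .
\]
This word is reduced, since its maximal runs of equal letters have length $1$, $r$ or $v-r$.

\subsection{Basic tests}

Let $\alpha,\beta\in\{0,1\}$. The gadgets $\soft(\alpha,\beta)$ and $\hard(\alpha,\beta)$ have the same form, with the parameters
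\[
\begin{array}{llll}
\soft(\alpha,\beta): & k=1, & u=P_\alpha, & u'=P_\beta,\\
\hard(\alpha,\beta): & k=2, & u=P_\alpha f, & u'=fP_\beta .
\end{array}
\]
The gadget adds the syllable $g_0^v$ at the top $k$ times, removes $u$ at the top, and removes $u'$ at the bottom. It then undoes these instructions in reverse order. It has no free instruction.

\begin{lemma}\label{lem:test}
Apply either gadget to a state $z^s\langle P_x,U_2,\dots,U_{m-1},P_y\rangle$, with $m\ge3$ and $s\ge0$. The final state is the initial one, and the slack never exceeds $s+k$. The gadget succeeds if and only if
\[
x=\alpha\quad\text{or}\quad y=\beta\quad\text{or}\quad s\ge k .
\]
\end{lemma}

\begin{proof}
Write the state as $z^sw$, with $w$ reduced. The second half of the gadget visits the states of the first half in reverse order. In the first half, the slack rises from $s$ to $s+k$, and by Lemma~\ref{lem:normal} it does not increase afterwards. So the gadget succeeds if and only if $z^{s+k}u^{-1}wu'^{-1}$ has nonnegative slack.

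If $x=\alpha$, then $u^{-1}$ just deletes a prefix of $w$. Otherwise, let $g$ be the letter of $P_\alpha$. By~\eqref{eq:inv}, $u^{-1}$ is $z^{-1}g^{v-r}$ if $k=1$, and $z^{-2}f^{v-1}g^{v-r}$ if $k=2$. The first letter of $w$ is not $g$, so the word obtained is reduced, and the slack drops by exactly $k$. The same holds at the other end with $y$ and $\beta$. The two ends do not interfere, because $U_2$ is left intact between them. The resulting slack is thus $s+k$, $s$ or $s-k$, according to whether there are zero, one or two mismatches.
\end{proof}

\subsection{Aggregating tests}

The gadget $\rot$ consists of the following steps: add $fP_*$ at the bottom, apply $\hard(0,1)$, apply $\hard(1,0)$, and remove $P_*f$ at the top.

\begin{lemma}\label{lem:rot}
Apply $\rot$ to a state $z^s\langle P_x,U_2,\dots,U_m\rangle$, with $m\ge2$ and $s\in\{0,1\}$. The slack never exceeds $3$. The gadget succeeds if and only if both free instructions take $P_x$, and the final state is then $z^s\langle U_2,\dots,U_m,P_x\rangle$.
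\end{lemma}

\begin{proof}
Let $P_y$ and $P_{x'}$ be the two choices. The addition gives $z^s\langle P_x,U_2,\dots,U_m,P_y\rangle$. By Lemma~\ref{lem:test}, the slack is at most $s+2$ during the tests. As $s<2$, the first test succeeds when $x=0$ or $y=1$, and the second when $x=1$ or $y=0$. So both succeed if and only if $y=x$. The last removal does not increase the slack. If $x'=x$, it deletes the prefix $P_xf$. Otherwise, as in the proof of Lemma~\ref{lem:test}, it lowers the slack to $s-2<0$.
\end{proof}

The next two gadgets create and destroy a no-path. They rely on an item whose length depends on a choice. Set $\Lambda_0=P_0QP_0$ and $\Lambda_1=P_0$. As $P_1Q=z$, we have
\begin{equation}\label{eq:lambda}
P_y\,Q\,P_0=z^y\Lambda_y\qquad(y\in\{0,1\}).
\end{equation}
The gadget $\set(\alpha)$ adds $fP_*$ at the bottom, applies $\soft(\alpha,0)$, and adds $QP_0$ at the bottom. The gadget $\clear$ removes $P_*QP_0f$ at the top.

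\begin{lemma}\label{lem:set}
Apply $\set(\alpha)$ to a state $\langle P_x,U_2,\dots,U_m\rangle$, with $m\ge2$, and let $P_y$ be the choice. The slack never exceeds $1$, and the final state is $z^y\langle P_x,U_2,\dots,U_m,\Lambda_y\rangle$. The gadget succeeds if and only if $x=\alpha$ or $y=0$.
\end{lemma}

\begin{proof}
Use Lemma~\ref{lem:test} with $s=0$, and then~\eqref{eq:lambda}.
\end{proof}

\begin{lemma}\label{lem:clear}
Apply $\clear$ to a state $z^y\langle\Lambda_y,U_2,\dots,U_m\rangle$, with $m\ge2$ and $y\in\{0,1\}$. The slack never exceeds $1$. The gadget succeeds if and only if the choice is $P_y$, and the final state is then $\langle U_2,\dots,U_m\rangle$.
\end{lemma}

\begin{proof}
The gadget only removes syllables, so the slack does not increase, and it succeeds if and only if its final slack is nonnegative. Let $W=\langle U_2,\dots,U_m\rangle$ and let $P_{y'}$ be the choice. By~\eqref{eq:lambda}, the final state is $z^{y-y'}f^{-1}\Lambda_{y'}^{-1}\Lambda_yfW$. If $y'=y$, this is $W$. In the two other cases, \eqref{eq:inv} gives
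\begin{align*}
z\,f^{-1}P_0^{-1}Q^{-1}fW&=z^{-2}\,f^{v-1}g_0^{v-r}g_e^{r}fW &&(y=1,\ y'=0),\\
z^{-1}f^{-1}QP_0fW&=z^{-2}\,f^{v-1}QP_0fW &&(y=0,\ y'=1).
\end{align*}
The words that follow $z^{-2}$ are reduced, so the slack is $-2$.
\end{proof}

\section{Reduction}\label{sec:reduction}

We start from a nonempty instance of {\sc 3-Sat}. For each clause $\lambda_1\vee\lambda_2\vee\lambda_3$, we introduce two new variables $Y$ and $Y'$, and we replace the clause by the four clauses
\[
\lambda_1\vee Y\vee Y',\qquad \lambda_2\vee Y\vee\neg Y',\qquad
\lambda_3\vee\neg Y\vee Y',\qquad \lambda_3\vee\neg Y\vee\neg Y'.
\]
Any values of $Y$ and $Y'$ satisfy all but one of them, and each of the four can be the remaining one. So satisfiability is preserved. We number the original variables first, and give consecutive numbers to each pair $Y,Y'$. This yields a formula $\varphi$ over $X_1,\dots,X_n$, with $n\ge3$, in which every clause has the form
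\begin{equation}\label{eq:clause}
(X_j=\alpha)\ \vee\ (X_i=\beta)\ \vee\ (X_{i+1}=\beta'),\qquad 1\le j<i<n .
\end{equation}

The program $\Pi_\varphi$ has three phases. The first phase adds $P_*(fP_*)^{n-1}$ at the bottom. The second phase contains, for each clause~\eqref{eq:clause} in turn, the sequence
\begin{equation}\label{eq:pass}
\rot^{\,j-1},\quad \set(\alpha),\quad \rot^{\,i+1-j},\quad \soft(\beta',\beta),\quad
\rot^{\,n-(i+1-j)},\quad \clear,\quad \rot^{\,n-j+1},
\end{equation}
where exponents denote repetition. The third phase removes $P_*(fP_*)^{n-1}$ at the top.

The program has $O(n)$ instructions for each clause. It is closed. Indeed, the lengths do not depend on the choices, and each sequence~\eqref{eq:pass} restores the length $nr+n-1$ reached after the first phase. During such a sequence, no gadget takes the length more than $2(r+1)$ below this value, and $nr+n-1>2(r+1)$.

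\subsection{No-paths}

For $\xi\in\{0,1\}^n$, let $W_\xi=\langle P_{\xi_1},\dots,P_{\xi_n}\rangle$.

\begin{lemma}\label{lem:pass}
Apply the sequence~\eqref{eq:pass} to the state $W_\xi$. For any choices, the slack is at most $3$ until the first time it is negative, if any. If the sequence succeeds, its final state is $W_\xi$. It succeeds for some choices if and only if $\xi$ satisfies the clause~\eqref{eq:clause}.
\end{lemma}

\begin{proof}
We follow the state as long as the gadgets succeed. By Lemma~\ref{lem:rot}, the first $j-1$ rotations bring $P_{\xi_j}$ to the top. By Lemma~\ref{lem:set}, $\set(\alpha)$ then produces
\[
z^y\langle P_{\xi_j},\dots,P_{\xi_n},P_{\xi_1},\dots,P_{\xi_{j-1}},\Lambda_y\rangle
\]
for a freely chosen $y\in\{0,1\}$, and it succeeds if and only if
\begin{equation}\label{eq:c1}
\xi_j=\alpha\quad\text{or}\quad y=0 .
\end{equation}
At the start of each of the next $n$ rotations, the top item is a variable and the slack is $y$, so Lemma~\ref{lem:rot} applies. After $i+1-j$ of them, the top item is $P_{\xi_{i+1}}$ and the bottom item is $P_{\xi_i}$. By Lemma~\ref{lem:test}, $\soft(\beta',\beta)$ succeeds if and only if
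\begin{equation}\label{eq:c2}
\xi_{i+1}=\beta'\quad\text{or}\quad\xi_i=\beta\quad\text{or}\quad y=1 .
\end{equation}
After all $n$ rotations, $\Lambda_y$ is at the top. By Lemma~\ref{lem:clear}, $\clear$ deletes it and brings the slack back to $0$. The last $n-j+1$ rotations restore $W_\xi$.

Each gadget is thus applied to a state allowed by its lemma, which gives the bound on the slack. Each $\rot$ and $\clear$ succeeds for exactly one way of making its choices. So the sequence can succeed if and only if some $y$ satisfies both~\eqref{eq:c1} and~\eqref{eq:c2}, that is, if and only if $\xi$ satisfies the clause.
\end{proof}

\begin{lemma}\label{lem:program}
The program $\Pi_\varphi$ is almost tight. It has a valid choice if and only if $\varphi$ is satisfiable.
\end{lemma}

\begin{proof}
The first phase has slack $0$ throughout, and ends in a state $W_\xi$, where $\xi$ is arbitrary. By Lemma~\ref{lem:pass}, the slack is at most $3$ in the second phase as long as the choice is valid. This phase can succeed if and only if $\xi$ satisfies every clause, and it then ends in $W_\xi$. The third phase does not increase the slack, and succeeds if we choose $P_{\xi_1},\dots,P_{\xi_n}$.
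\end{proof}

\subsection{Proof of the reduction}

\begin{theorem}\label{th:main}
Let $h\ge3$, $v\ge2$, $a\ge1$ and $b\ge4v$ be fixed integers such that $h\nmid a$ and $v\nmid b$. It is NP-complete to decide whether a simply connected region can be tiled by translates of the rectangles $h\times1$, $1\times v$ and $a\times b$. If $a<h$, this holds even for column-convex regions.
\end{theorem}

\begin{proof}
We map $\varphi$ to the region $R(\Pi_\varphi)$. By Lemma~\ref{lem:switch}, it has the required shape and is constructed in polynomial time. It can be tiled if and only if some $R_\chi$ can be tiled. Since $\Pi_\varphi$ is closed and almost tight, Lemma~\ref{lem:cuts} shows that this happens if and only if $\Pi_\varphi$ has a valid choice. By Lemma~\ref{lem:program}, this is equivalent to the satisfiability of $\varphi$.
\end{proof}

Taking $(h,v,a,b)=(3,2,1,9)$, and recalling that any two fixed rectangles can be handled in quadratic time~\cite{Remila}, we obtain the following.

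\begin{corollary}
Tiling column-convex regions with the bars $3\times1$, $1\times2$ and $1\times9$ is NP-complete. Unless $\mathrm{P}=\mathrm{NP}$, the least number of rectangles for which tiling simply connected regions is NP-complete is exactly three.
\end{corollary}

\section{Rotations and Wang tiles}

For $h=v=3$ and $a=b=13$, the set of tiles is invariant under rotation. Hence Theorem~\ref{th:main} has the following consequence.

\begin{corollary}
If rotations are allowed, tiling simply connected regions with the straight tromino and the $13\times13$ square is NP-complete.
\end{corollary}

This is again optimal. One rectangle has at most two orientations, so it is covered by~\cite{Remila}.

A \emph{Wang tile} is a unit square with a colour on each side, and cannot be rotated. The input is now a region with a colour on each unit segment of its boundary. A tiling must match the colours of adjacent tiles and those of the boundary.

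\begin{theorem}
There is a set of eight Wang tiles for which tiling simply connected regions is NP-complete, even for column-convex regions.
\end{theorem}

\begin{proof}
We list the colours in the order north, east, south, west. The tiles are
\[
\begin{array}{lll}
(0,1,0,0), & (0,2,0,1), & (0,0,0,2),\\
(0,0,3,0), & (3,0,0,0), & \\
(0,0,0,4), & (0,0,3,4), & (3,0,0,4).
\end{array}
\]
Take the program $\Pi_\varphi$ and the region $R^+$ of Section~\ref{sec:switch}, for $(h,v,a,b)=(3,2,1,9)$. Each $K_t$ is a single cell. In place of the switch, attach one new cell to $K_t$, above it for an instruction at the top and below it for an instruction at the bottom. The region remains column-convex. The west sides of the new cells are on the boundary, and we give them colour $4$. The rest of the boundary has colour $0$.

No tile has colour $4$ on its east side, so the last three tiles are used exactly on the new cells. Colours $1$ and $2$ assemble the first three tiles into copies of $H$, and colour $3$ assembles tiles into vertical dominoes. Each new cell either stands alone or forms a domino with its $K_t$, and both options are available. So the region has a Wang tiling if and only if some $R_\chi$ can be tiled by $H$ and $V$. We conclude with Lemmas~\ref{lem:cuts} and~\ref{lem:program}.
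\end{proof}

\bigskip

By exchanging rows and columns, Theorem~\ref{th:main} also applies to $h=2$ and $v\ge3$, with a wide third rectangle in place of a tall one. It says nothing about the two dominoes together with a rectangle of odd area, since there is then no third letter to serve as a buffer. Our reduction is also not parsimonious, because a no-path has many possible routes. Pak and Yang~\cite{PY} proved that counting tilings of simply connected regions is \#P-complete for a large set of rectangles, and we leave open whether three rectangles suffice for this as well.

\end{document}
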